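\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pf}{\noindent {\bf Proof. }}
\newcommand{\epf}{\hfill $\Box$\bigskip}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{{\cal M}}
\newcommand{\T}{{\cal T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}

\title{On the levels that determine the numbers of crossings and nestings in matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $\T(M,l)$ be the set of matchings that arise from a matching $M$ by $l$ additions of a new first edge, and let crossings and nestings have weights $\alpha$ and $\beta$ in an abelian group. Klazar proved that if the total weight is equally distributed on $\T(M,l)$ and $\T(N,l)$ for $l=0$ and $l=1$, then it is so for all $l$. We determine exactly the pairs $\alpha,\beta$ for which any single level $l\ge 1$ already gives this conclusion. They include all pairs in torsion-free groups, and hence the numbers of crossings, the numbers of nestings, and their joint statistic. The groups in which level $0$ and an arbitrary further level always suffice are those without odd torsion. We also settle the problem for crossings and nestings of higher order: for $k$-nestings any $k-1$ positive levels suffice, while for $k$-crossings with $k\ge 3$ no finite set of levels does.
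\end{abstract}

\section{Introduction and formulation of the results}

This article is about the distributions of crossings and nestings on the subtrees of the tree of matchings. By a theorem of Klazar \cite{klaz}, two subtrees that have equal distributions on their first two levels have equal distributions on all levels. We ask whether equality on just one level, which may lie arbitrarily far from the roots, has the same effect. Theorem~\ref{main} answers this for every abelian group of weights. We begin with notation.

Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $[n]=\{1,\dots,n\}$. The set $\M(n)$ consists of the {\em matchings} on $[2n]$, which are the partitions of $[2n]$ into two-element {\em edges}. For $a<b<c<d$, the edges $\{a,c\},\{b,d\}$ form a {\em crossing}, the edges $\{a,d\},\{b,c\}$ form a {\em nesting}, and the edges $\{a,b\},\{c,d\}$ are {\em separated}. We write $cr(M)$ and $ne(M)$ for the numbers of crossings and nestings in $M$, and put $cn=(cr,ne)$ and $nc=(ne,cr)$.

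Edges are ordered by their first vertices. In the {\em tree of matchings} the parent of a nonempty matching is obtained by deleting its first edge. Thus the $l$-th {\em level} $\T(M,l)$ of the subtree rooted in $M\in\M(n)$ is the set of matchings in $\M(n+l)$ whose last $n$ edges form a copy of $M$. We call these $n$ edges {\em old} and the other $l$ edges {\em new}. Images of sets under statistics are always taken as multisets.

Let $A$ be an abelian group, let $\alpha,\beta\in A$, and let $B$ be the subgroup that they generate. We put
$$
s_{\alpha,\beta}(M)=cr(M)\alpha+ne(M)\beta
$$
and consider, for $M,N\in\M(n)$, the identities
\begin{align}
s_{\alpha,\beta}(\T(M,l))&=s_{\alpha,\beta}(\T(N,l)),\label{one}\\
s_{\alpha,\beta}(\T(M,l))&=s_{\beta,\alpha}(\T(N,l)).\label{two}
\end{align}
A set $L\subset\N_0$ {\em suffices} for such an identity if, for all $n$ and all $M,N\in\M(n)$, its validity for every $l\in L$ implies its validity for every $l\ge 0$. Klazar's theorem \cite[Theorem 1.1]{klaz} says that $\{0,1\}$ always suffices for (\ref{one}) and for (\ref{two}). It contains the symmetry of $cn$ on $\M(n)$, which Kasraoui and Zeng \cite{kz} extended to set partitions. Poznanovi\'c and Yan \cite{py} extended the whole theorem to set partitions, again with the levels $0$ and $1$ in the hypothesis. Our main result is the following classification.

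\begin{thm}\label{main}
Let $\alpha,\beta\in A$ be not both zero. Each of the sets $\{l\}$, $l\ge 1$, suffices for (\ref{one}) if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\beta$ has infinite order.
\item[(b)] $\alpha$ has infinite order and the order of $\beta$ is one of $1,2,4,8,\dots$
\item[(c)] $\beta=2\alpha$ and $\alpha$ has finite even order.
\end{enumerate}
The set $\{1\}$ suffices for (\ref{one}) if and only if $B$ is infinite or (c) holds.
\end{thm}

\noindent
The next theorem treats two levels and the identity (\ref{two}). A group has {\em odd torsion} if it has a nonzero element of odd order.

\begin{thm}\label{second}
Let $\alpha,\beta\in A$.
\begin{enumerate}
\item If $B$ has no odd torsion, then each set $\{0,l\}$, $l\ge 1$, suffices for (\ref{one}) and for (\ref{two}). If $\alpha=\beta\ne 0$ has odd order, then $\{0,2\}$ suffices for neither.
\item If $i\alpha+j\beta\ne 0$ for all $i,j\in\N$, then each set $\{l\}$, $l\ge 1$, suffices for (\ref{two}). If $B$ is infinite, then any two levels suffice for (\ref{two}).
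\end{enumerate}
\end{thm}

\begin{cor}\label{concrete}
Let $M,N\in\M(n)$, and let $s,t\in\{cr,ne\}$ or $s,t\in\{cn,nc\}$. If $s(\T(M,l))=t(\T(N,l))$ for one $l\ge 1$, then this holds for all $l\ge 0$.
\end{cor}
\pf
Take for $\alpha,\beta$, in either order, the elements $1,0\in\Z$ or the elements $(1,0),(0,1)\in\Z^2$. Use Theorem~\ref{main} if $s=t$ and part 2 of Theorem~\ref{second} if $s\ne t$.
\epf

A {\em $k$-crossing} is a set of $k$ pairwise crossing edges and a {\em $k$-nesting} is a set of $k$ pairwise nested edges, see Chen et al.\ \cite{chen}. We denote their numbers by $cr_k$ and $ne_k$. In \cite[Section 4]{klaz} it was proposed to extend the results on two edges to crossings and nestings of higher order. The two statistics turn out to behave in opposite ways.

\begin{thm}\label{higher}
Let $k\ge 2$.
\begin{enumerate}
\item Every set of $k-1$ positive levels suffices for $ne_k(\T(M,l))=ne_k(\T(N,l))$. The set $\{0,1,\dots,k-2\}$ does not.
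\item If $k\ge 3$, no finite set of levels suffices for $cr_k(\T(M,l))=cr_k(\T(N,l))$.
\end{enumerate}
\end{thm}

Section 2 contains the proofs of the positive statements of Theorems~\ref{main} and \ref{second}, and Section 3 those of the negative ones. We work in the group ring of $B$, where the task becomes that of recovering a multiset from certain sums of its elements. Problems of this kind go back to Selfridge and Straus \cite{ss}. The formula (\ref{htwo}) below is a standard device for them, and the units $1+\zeta=(1-\zeta^2)/(1-\zeta)$, which we use in Section 3, were applied to subset sums in torsion groups by Ciprietti and Glaudo \cite{cg}. Theorem~\ref{higher} is proved in Section 4. In Section 5 we give small examples showing sharpness, carry Corollary~\ref{concrete} over to set partitions, and answer the last question of \cite{klaz}.

\section{The proofs of sufficiency}

From now on we write $B$ multiplicatively, with $p$ and $q$ in place of $\alpha$ and $\beta$. A multiset over $B$ is identified with the sum of its elements in the ring $\Z[B]$. The sum of the coefficients of $X\in\Z[B]$ is denoted $\varepsilon(X)$. For $X=\sum_{x\in B}m_xx$ we define $h_r(X)\in\Z[B]$ by
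$$
H(X)=\sum_{r\ge 0}h_r(X)z^r=\prod_{x\in B}(1-xz)^{-m_x}.
$$
Then $H(X+Y)=H(X)H(Y)$, and $h_r(xX)=x^rh_r(X)$ for $x\in B$. If $X$ is a multiset, $h_r(X)$ is the complete symmetric polynomial of degree $r$ in its elements. Let $\psi$ be the ring endomorphism of $\Z[B]$ that sends each $x\in B$ to $x^2$. We have
\begin{equation}\label{htwo}
h_1(X)=X,\qquad 2h_2(X)=X^2+\psi(X).
\end{equation}

The {\em shape} of a matching is the Dyck path that has an up-step $\U$ for each first vertex and a down-step $\D$ for each second vertex. Let $[i]_{p,q}=p^{i-1}+p^{i-2}q+\dots+q^{i-1}$. The first lemma is well known. It comes from the method of Touchard \cite{touc} and Riordan \cite{rior}, see also \cite{kz}.

\begin{lem}\label{paths}
Let the down-steps of a Dyck path $P$ start at the altitudes $i_1,\dots,i_n$, and let $a(P)=\sum_j(i_j-1)$. The sum of $p^{cr(K)}q^{ne(K)}$ over the matchings $K$ of shape $P$ is $\prod_j[i_j]_{p,q}$. In particular, the values of $cn$ on these matchings are exactly the pairs in $\N_0^2$ with sum $a(P)$.
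\end{lem}
\pf
Build $K$ from left to right. If we close the $j$-th of $i$ open edges, it will be nested in $j-1$ of the other open edges and will cross the remaining $i-j$. Every crossing and every nesting is counted once. For the last claim, regard $p$ and $q$ as indeterminates.
\epf

We number the gaps before, between, and after the vertices of $M\in\M(n)$ by $0,1,\dots,2n$. Let $u_j$ be the number of edges that cover gap $j$ and $v_j$ the number of edges lying to its left, so that $u_j+2v_j=j$. The {\em weight} of gap $j$ is $p^{u_j}q^{v_j}$. We put
$$
W_M=\sum_{j=0}^{2n}p^{u_j}q^{v_j},\qquad F_l(M)=\sum_{M'\in\T(M,l)}p^{cr(M')}q^{ne(M')}.
$$
The same sums with $p$ and $q$ exchanged are $W^*_M$ and $F^*_l(M)$. The gaps correspond to the points of the shape $P$ of $M$. Their weights depend only on $P$, and so we also write $W_P$ for $W_M$.

For $K\in\M(l)$, $l\ge 1$, let $r(K)$ be the number of vertices after the last first vertex. We define
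$$
\Phi_l(X)=\sum_{K\in\M(l)}F_0(K)\,h_{r(K)}(X)=\sum_{r=1}^l b_{l,r}h_r(X),
$$
where $b_{l,r}$ is the sum of $F_0(K)$ over the $K$ with $r(K)=r$. The next lemma is a closed form of the induction in \cite[Section 2]{klaz}, where the $h_r$ appear as the functions $g^r$.

\begin{lem}\label{formula}
For $l\ge 1$ we have $F_l(M)=F_0(M)\Phi_l(W_M)$ and $F^*_l(M)=F^*_0(M)\Phi_l(W^*_M)$.
\end{lem}
\pf
In $M'\in\T(M,l)$ the first vertices of the new edges precede all old vertices. So $M'$ is given by the matching $K\in\M(l)$ formed by the new edges, and by the weakly increasing sequence of the gaps of $M$ that receive the last $r(K)$ vertices of $K$. Both can be chosen freely, and the other vertices of $K$ lie in gap $0$. A new edge ending in gap $j$ crosses $u_j$ old edges and covers $v_j$ old edges. This gives the first formula. The second follows because, by Lemma~\ref{paths}, each $b_{l,r}$ is a symmetric polynomial in $p$ and $q$.
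\epf

Thus on a level $l\ge 1$ both (\ref{one}) and (\ref{two}) take the form
\begin{equation}\label{form}
\sigma\Phi_l(X)=\tau\Phi_l(Y),
\end{equation}
where $(\sigma,X)=(F_0(M),W_M)$ and $(\tau,Y)$ is $(F_0(N),W_N)$ or $(F^*_0(N),W^*_N)$, respectively. On level $0$ they say that $\sigma=\tau$. Since $\Phi_1(X)=X$, they hold on all levels exactly when $\sigma=\tau$ and $X=Y$.

We record two more formulas. Every Dyck path of semilength $l$ other than $(\U\D)^l$ has a down-step from altitude $2$. Hence there are $c_{l,r}\in\Z[B]$ such that
\begin{equation}\label{modpq}
\Phi_l(X)=X+(p+q)\sum_{r=1}^l c_{l,r}h_r(X).
\end{equation}
In particular $\Phi_2(X)=X+(p+q)h_2(X)$. If $q=p^2$, then gap $j$ of every matching has weight $p^j$, and adding the new edges one at a time we get
\begin{equation}\label{product}
F_l(M)=F_0(M)\prod_{i=0}^{l-1}(1+p+p^2+\dots+p^{2n+2i}).
\end{equation}

We have two ways to recover $X$ from $\Phi_l(X)$. The first one rests on (\ref{modpq}) and on the fact that $\varepsilon(p+q)$ is even.

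\begin{lem}\label{adic}
Let $B$ have no odd torsion and let $X,Y$ be multisets over $B$ of the same size. If $\Phi_l(X)=\Phi_l(Y)$ for some $l\ge 1$, then $X=Y$.
\end{lem}
\pf
Let $I$ be the ideal of $\Z[B]$ generated by the elements $h_r(X)-h_r(Y)$, $r\ge 1$, and let $\mathfrak m$ be the ideal of the elements $Z$ with even $\varepsilon(Z)$. As the sizes are equal, $I\subset\mathfrak m$.

We claim that $h_r(Z)\in I$ for all $Z\in I$ and $r\ge 1$. The set $J=\{Z:\ H(Z)\equiv 1\bmod I\}$ is an additive group closed under multiplication by elements of $B$, so it is an ideal. Every symmetric polynomial over $\Z$ is a polynomial over $\Z$ in the complete symmetric polynomials. Therefore its values at the elements of $X$ and at the elements of $Y$ are congruent modulo $I$. This applies to $h_r(h_s(X))$ and $h_r(h_s(Y))$. So $H(h_s(X))\equiv H(h_s(Y))\bmod I$, all generators of $I$ lie in $J$, and the claim follows.

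By (\ref{modpq}) we have $X-Y=(p+q)Z$ with $Z\in I$. Hence $H(X)=H(Y)H(pZ)H(qZ)$. For $r\ge 1$ the coefficient of $z^r$ in $H(pZ)H(qZ)$ is
$$
(p^r+q^r)h_r(Z)+\sum_{0<i<r}p^iq^{r-i}h_i(Z)h_{r-i}(Z),
$$
and by the claim it lies in $\mathfrak mI+I^2=\mathfrak mI$. Thus $H(X)\equiv H(Y)\bmod\mathfrak mI$, which means that $I=\mathfrak mI$. The ring $\Z[B]$ is Noetherian, so $I$ is finitely generated. By Nakayama's lemma \cite[Corollary 2.5]{am} there is a $C\in 1+\mathfrak m$ with $CI=0$. In particular $C(X-Y)=0$.

It remains to see that $C$ is not a zero divisor. Write $B\cong\Z^e\times B_0$ with a finite $2$-group $B_0$, and let $\zeta$ be a primitive root of unity of order $|B_0|$. The characters of $B_0$ give homomorphisms from $\Z[B]$ to the integral domain $\Z[\zeta][\Z^e]$, and their kernels intersect in $0$. None of them annihilates $C$. Indeed, sending $\zeta$ and all elements of $\Z^e$ to $1$ defines a homomorphism from this domain to the two-element field, and it takes the image of $C$ to $\varepsilon(C)\bmod 2=1$.
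\epf

The second way uses lowest terms. A {\em degree} is a homomorphism $\deg:B\to\Z$. It is {\em positive} if $\deg p,\deg q>0$ and {\em mixed} if $\deg p\ge 0>\deg q$. If $q$ has infinite order, some degree has $\deg q\ne 0$, and either this degree or its negative is positive or mixed.

\begin{lem}\label{lowest}
Suppose that $\deg$ is positive and $x=1$, or that $\deg$ is mixed and $x=q^n$. Let each of the multisets $X,Y$ consist of one copy of $x$ and of elements of larger degree. If (\ref{form}) holds for some $l\ge 1$ and $\sigma,\tau\in B$, then $\sigma=\tau$ and $X=Y$.
\end{lem}
\pf
Exactly one $K\in\M(l)$ minimizes the degree of $F_0(K)x^{r(K)}$. It consists of $l$ separated edges in the positive case and of $l$ nested edges in the mixed case. Let $y=F_0(K)x^{r(K)}$ for this $K$. Both $\Phi_l(X)$ and $\Phi_l(Y)$ equal $y$ plus terms of larger degree, so $\sigma=\tau$.

Suppose that $\Delta=X-Y\ne 0$. Let $\Delta_e$ be its nonzero homogeneous part of the least degree $e$. Then $e>\deg x$, and all terms of $h_j(\Delta)$ have degree at least $je$. Hence, for $r\ge 1$,
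$$
h_r(X)-h_r(Y)=\sum_{j=1}^r h_j(\Delta)h_{r-j}(Y)=x^{r-1}\Delta_e+\mbox{terms of larger degree}.
$$
So the lowest part of $\Phi_l(X)-\Phi_l(Y)$ is $yx^{-1}\Delta_e\ne 0$, a contradiction.
\epf

For every $M\in\M(n)$ the multiset $W_M$ has the form required in Lemma~\ref{lowest}. This is because only gap $0$ has $u_j=v_j=0$, and only gap $2n$, whose weight is $q^n$, has $v_j=n$.

\bigskip\noindent
{\bf Proof of the positive statements of Theorem~\ref{main}.} Let (\ref{one}) hold on a level $l\ge 1$. In case (a) we apply Lemma~\ref{lowest}.

In case (c) we always have $X=Y$. Embed the cyclic group $B$ in the complex roots of unity. Since $p$ has even order and each factor in (\ref{product}) has an odd number of summands, no factor vanishes. So $\sigma=\tau$.

Finally let $p$ have infinite order and $q$ have any finite order $m$. Then $B=\langle p\rangle\times\langle q\rangle$. The least exponent of $p$ in $F_l(M)$ is $cr(M)$, so $cr(M)=cr(N)$ and $\sigma/\tau\in\langle q\rangle$. Let $\eta$ be a primitive $2m$-th root of unity and $\chi$ the character with $\chi(p)=\eta$ and $\chi(q)=\eta^2$. After applying $\chi$ we may use (\ref{product}), and again no factor vanishes. So $\chi(\sigma)=\chi(\tau)$. As $\chi$ is injective on $\langle q\rangle$, we get $\sigma=\tau$. If $l=1$, it follows at once that $X=Y$. In case (b) this follows for every $l$ from Lemma~\ref{adic}.
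\epf

\noindent
{\bf Proof of the positive statements of Theorem~\ref{second}.} The one in part 1 is Lemma~\ref{adic}. Under either hypothesis of part 2 the group $B$ is infinite. If there is a positive degree, Lemma~\ref{lowest} applies to $X=W_M$ and $Y=W_N^*$ and we are done. Suppose that there is none, so that $B$ has rank one. The identity (\ref{two}) is unchanged when we exchange $\alpha$ with $\beta$ and $M$ with $N$. So we may assume that $q$ has infinite order and take a mixed degree.

Let $\delta$ be the least degree of a term $q^{u_j}p^{v_j}$ of $Y$. Then $n\deg q\le\delta\le 0$. If $\delta=n\deg q$, this degree is attained only by a gap of $N$ with $u_j=n$. Such a gap is unique and has $v_j=0$, so Lemma~\ref{lowest} applies. It is therefore enough to prove that $\delta=n\deg q$.

The least degrees in $F_l(M)$ and $F_l^*(N)$ are $\deg\sigma+\binom l2\deg q+ln\deg q$ and $\deg\tau+\binom l2\deg q+l\delta$. Thus (\ref{two}) on a level $l\ge 0$ gives
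$$
\deg\sigma-\deg\tau=l(\delta-n\deg q).
$$
If this holds for two values of $l$, then $\delta=n\deg q$.

Now assume that it holds for one $l\ge 1$ and that $p^iq^j\ne 1$ for all $i,j\in\N$. The element $p^{-\deg q}q^{\deg p}$ has degree $0$ and hence finite order, which forces $\deg p=0$. Then the largest degree in both $\Phi_l(X)$ and $\Phi_l(Y)$ is $0$. So $\deg\sigma=\deg\tau$, and again $\delta=n\deg q$.
\epf

\section{The proofs of necessity}

If none of (a), (b), (c) holds, then $q$ has finite order, and either $B$ is finite or $p$ has infinite order and the order of $q$ has an odd divisor $d\ge 3$. Propositions~\ref{finite} and \ref{odd} treat these two cases and complete the proofs of Theorems~\ref{main} and \ref{second}. We first show that $W_P$ can be prescribed with much freedom.

\begin{lem}\label{realize}
Let $q^m=1$ and $Q=1+q+\dots+q^{m-1}$. Let $P_0=\U^{n_0}\D^{n_0}$ and $1\le t\le n_0$. Let $Z_1,Z_2$ be integer combinations of the elements $p^iq^j$ with $0\le i<t$. Then there are Dyck paths $P_1,P_2$ of equal length and an element $T\in\Z[B]$ such that
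$$
W_{P_e}=W_{P_0}+(p+p^2+\dots+p^t)QT+(p^2-q)Z_e\qquad(e=1,2),
$$
$a(P_2)-a(P_1)=\varepsilon(Z_2-Z_1)$, and $a(P_1)\ge 2$.
\end{lem}
\pf
Take a large integer $k$. For $i=1,\dots,t$ insert the word $(\U\D)^{km}(\D\U)^{km}$ after the $i$-th up-step of $P_0$. We get a Dyck path, and since $q^m=1$ the points of $P_0$ keep their weights. Cut the inserted words into two-step pieces. A piece starting at a point of weight $w$ brings two new points. Their weights are $wp,wq$ for $\U\D$ and $wq/p,wq$ for $\D\U$. In the $i$-th word, for either kind of piece, $w$ runs $k$ times through $p^i,p^iq,\dots,p^iq^{m-1}$. So the insertions add $(p+\dots+p^t)QT$ to $W_{P_0}$, where $T=k(p+2q+q/p)$.

Changing a piece $\D\U$ with $w=p^iq^j$ into $\U\D$ adds $(p^2-q)p^{i-1}q^j$ to $W$ and adds $1$ to $a$. The opposite change subtracts the same amounts. Changes in different pieces are independent. For large $k$ there are enough pieces to produce either of $Z_1,Z_2$ and to leave two pieces $\U\D$ unchanged, which ensures $a(P_1)\ge 2$.
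\epf

\begin{prop}\label{finite}
If $B$ is finite and nontrivial and (c) fails, then $\{1\}$ does not suffice for (\ref{one}).
\end{prop}
\pf
Let $m=|B|$ and let $\Omega$ be the sum of all elements of $B$. If $q=p^2$, then $m$ is odd. Take $n\ge 2$ such that $m$ divides $2n+1$. Then $F_1(M)=\frac{2n+1}{m}\Omega$ for all $M\in\M(n)$, while $F_0(M)$ takes both values $1$ and $p$.

Let $q\ne p^2$. We use Lemma~\ref{realize} with $t=m$, $n_0=2m-1$, $Z_1=0$, and $Z_2=q^{-1}W_{P_0}-4\Omega$. The elements $\Omega$ and $(p+\dots+p^m)Q$ are fixed under multiplication by $p$ and by $q$. Hence $W_{P_2}=p^2q^{-1}W_{P_1}$. Also $\varepsilon(Z_2)=(4m-1)-4m=-1$, so $a(P_2)=a-1$ where $a=a(P_1)\ge 2$. By Lemma~\ref{paths} there are $M$ of shape $P_1$ with $cn(M)=(2,a-2)$ and $N$ of shape $P_2$ with $cn(N)=(0,a-1)$. Then $F_0(M)=p^2q^{-1}F_0(N)\ne F_0(N)$, but $F_1(M)=F_1(N)$.
\epf

\begin{prop}\label{odd}
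Let $d\ge 3$ be odd. Suppose that $\alpha$ has infinite order and $\beta$ has finite order $m=cd$, or that $\alpha=\beta$ has order $d$. Then $\{0,2\}$ does not suffice for (\ref{one}).
\end{prop}
\pf
We begin with the first case. The subring $S=\Z[p,q]$ of $\Z[B]$ is a polynomial ring in $p$ over $\Z[q]/(q^m-1)$. Put $g=q^c$ and
$$
\Gamma=\sum_{i=0}^{d-1}g^i,\qquad
\kappa=\sum_{i=0}^{d-1}\Big(\frac{d-1}{2}-i\Big)g^i,\qquad
\iota=-(g+g^3+\dots+g^{d-2}).
$$
Then
$$
\varepsilon(\kappa)=0,\quad\Gamma\kappa=0,\quad(1-g)\kappa=d-\Gamma,\quad(1+g)\iota=1-\Gamma,\quad\psi(\kappa)=\iota\kappa.
$$
The first four relations are checked directly. For the last one substitute for $g$ any $d$-th root of unity $\zeta$. Both sides become $0$ if $\zeta=1$ and $d/(1-\zeta^2)$ otherwise. Next we put $y=p^{2c}$, $\mu=p^{2m-2c-1}q^{1-c}$, and
$$
\Delta=\kappa\mu\,[2c]_{p,q}\,(y-g),\qquad \rho=\iota\mu\,(y+g^2)(y+g).
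$$
These elements lie in $S$. We have $\Delta\ne 0$, because its leading coefficient is $\kappa q^{1-c}$. From $(p+q)\psi([2c]_{p,q})=[2c]_{p,q}(y+g^2)$ we get $(p+q)\psi(\Delta)=\rho\Delta$. So by (\ref{htwo}), for every $W\in\Z[B]$,
\begin{equation}\label{diff}
2\big(\Phi_2(W+\Delta)-\Phi_2(W)\big)=\Delta\big(2(p+q)W+E\big),\qquad E=2+\rho+(p+q)\Delta.
\end{equation}
As $\Gamma\Delta=0$, this is zero whenever $2(p+q)W+E\equiv 0\bmod\Gamma$. We solve this congruence and then realize the solution by a Dyck path.

We compute in $R=S/(\Gamma)$, which is a polynomial ring in $p$ over $\Z[q]/(\Gamma)$ and in which $\iota=(1+g)^{-1}$. The substitution $p=-q$ gives $y=g^2$, $\mu=-g^{-3}$, and $\rho=-2$. Hence $p+q$ divides $E$. Modulo $2$ we have $\kappa\equiv\iota$ and $(p+q)[2c]_{p,q}\equiv y+g^2$, so $(p+q)\Delta\equiv\rho$ and $E\equiv 0$. Since $p+q$ is monic, the quotient of $E$ by $p+q$ is also divisible by $2$. Thus there is a $V\in R$ with
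$$
2(p+q)V+E=0.
$$

Now pass to $R/(p^2-q)=\Z[p]/(1+p^{2c}+\dots+p^{2c(d-1)})$. Here $y=g$, $\Delta=0$, $\mu=pg^{-2}$, and $\rho=2p$, so the last equation becomes $2(1+p)(1+pV)=0$. The modulus is monic and does not vanish at $-1$. Hence $2(1+p)$ is not a zero divisor, and $V=-p^{-1}$. In the same ring $1+p+\dots+p^{2m-1}=0$. So if $n_0\equiv-1\bmod m$, then also
$$
W_{P_0}=1+p+\dots+p^{2n_0}=-p^{-1}.
$$
It follows that $V-W_{P_0}=(p^2-q)Z_1$ in $R$ for some $Z_1$. The degree of $W_{P_0}$ in $p$ is $n_0$, and $V$ does not depend on $n_0$. So for large $n_0\equiv-1\bmod m$ the degree of $Z_1$ is less than $n_0$. We lift $Z_1$ to $S$, keeping its degree.

Since $p^2-q$ divides $y-g$, we have $\Delta=(p^2-q)Z$ where $Z\in S$ is a multiple of $\kappa$. Hence $\varepsilon(Z)=0$. We take $n_0$ larger than the degree of $Z$ as well, and apply Lemma~\ref{realize} with $t=n_0$ and $Z_2=Z_1+Z$. As $\Gamma$ divides $Q$, we obtain
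$$
W_{P_1}\equiv V\bmod\Gamma,\qquad W_{P_2}=W_{P_1}+\Delta,\qquad a(P_1)=a(P_2).
$$
Let $M,N$ be noncrossing matchings of shapes $P_1,P_2$. Then $F_0(M)=F_0(N)$, and $F_2(M)=F_2(N)$ by (\ref{diff}). But $F_1(N)-F_1(M)=F_0(M)\Delta\ne 0$.

For the second case take these $M,N$ with $c=1$, and apply the homomorphism that sends both $p$ and $q$ to $g$. The equalities on the levels $0$ and $2$ persist. The element $\Delta$ goes to $-2(d-\Gamma)$ times a power of $g$, which is not zero.
\epf

\section{The numbers of $k$-nestings and $k$-crossings}

As in Lemma~\ref{formula}, we describe an element of $\T(M,l)$ by the matching of its new edges and by the gaps in which they end. These data are the same for all $M\in\M(n)$.

\bigskip\noindent
{\bf Proof of part 1 of Theorem~\ref{higher}.} Let $\nu_i(g)$ be the number of $i$-nestings of $M$ lying to the left of gap $g$. Here $\nu_1$ counts edges and $\nu_0=1$. Each $\nu_i$ is nondecreasing. In any nesting of $M'\in\T(M,l)$ the new edges are the outer ones. Therefore
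\begin{equation}\label{nek}
ne_k(M')=ne_k(M)+\sum_J\nu_{k-|J|}(g(J)),
\end{equation}
where $J$ runs through the nonempty sets of at most $k$ pairwise nested new edges, and $g(J)$ is the first gap in which an edge of $J$ ends.

Let $\delta_i(g)$ be the difference between the values of $\nu_i(g)$ for $M$ and for $N$. Suppose that the distributions agree on every level in a set $L\subset\N$ with $|L|=k-1$. By (\ref{nek}) it is enough to show that $ne_k(M)=ne_k(N)$ and that $\delta_1,\dots,\delta_{k-1}$ vanish.

The least value of $ne_k$ on a level is $ne_k(M)$, attained by separated new edges in gap $0$. So $ne_k(M)=ne_k(N)$. The largest value is attained by $l$ nested new edges ending in gap $2n$. Comparing the largest values we get
$$
\sum_{j=1}^{k-1}\binom lj\delta_{k-j}(2n)=0\qquad(l\in L).
$$
This polynomial in $l$ has degree at most $k-1$ and also has the root $0$. So it is zero, and $\delta_i(2n)=0$ for $1\le i<k$.

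Suppose that $g<2n$ is the last gap at which one of $\delta_1,\dots,\delta_{k-1}$ is nonzero. The data in which all new edges end after gap $g$ give equal values of $ne_k$ for $M$ and $N$, and we delete them from both levels. In the remaining data some new edge $e$ ends in gap $g$ or earlier. Splitting the sets $J$ according to whether they contain $e$, we see that the sum in (\ref{nek}) is at most
$$
\sum_{j=1}^k\binom{l-1}{j-1}\nu_{k-j}(g)+\sum_{j=1}^k\binom{l-1}{j}\nu_{k-j}(2n).
$$
Equality holds when the new edges are nested, the innermost one ends in gap $g$, and the others end in gap $2n$. Comparing the largest remaining values we get
$$
\sum_{j=1}^{k-1}\binom{l-1}{j-1}\delta_{k-j}(g)=0\qquad(l\in L).
$$
This polynomial has degree at most $k-2$ and has $k-1$ roots. So $\delta_i(g)=0$ for $1\le i<k$, a contradiction.

For the second claim take $M=\{\{1,2\},\{3,4\}\}$ and $N=\{\{1,3\},\{2,4\}\}$. On the levels $0,\dots,k-2$ there are no $k$-nestings. If the distributions also agreed on level $k-1$, the argument above would give $\delta_1=0$, which is false.
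\epf

For part 2 we construct more matchings than a fixed number of levels can tell apart. Let $k\ge 3$. For $\bar g=(g_1,\dots,g_s)\in\N^s$ let $M(\bar g)$ be the noncrossing matching with $s$ separated {\em long} edges, the $i$-th of which covers $g_i$ separated {\em short} edges. In a descendant of $M(\bar g)$ every $k$-crossing contains at most one old edge. Let $f_l(\bar g)$ be the number of $M'\in\T(M(\bar g),l)$ with $cr_k(M')=\binom lk+\binom l{k-1}$.

\begin{lem}\label{power}
Let $l\ge k\ge 3$. For $g_1,\dots,g_s\ge l$ the number $f_l(\bar g)$ is given by a polynomial of degree $l$ whose part of degree $l$ is $\frac{2^l}{l!}(g_1^l+\dots+g_s^l)$.
\end{lem}
\pf
The {\em type} of $M'$ is obtained by deleting the short edges under which no new edge ends, and remembering which of the other edges are new, long, and short. The deleted edges cross nothing, so the type determines $cr_k(M')$. The set of types is finite and does not depend on $\bar g$.

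Suppose that under the $i$-th long edge a type has $a_i$ short edges, and $b_i$ ends of new edges that lie under no short edge. The $g_i-a_i$ deleted edges are to be distributed among $a_i+b_i+1$ places. So the number of $M'$ of this type is
$$
\prod_{i=1}^s\binom{g_i+b_i}{a_i+b_i},
$$
a polynomial of degree $\sum_i(a_i+b_i)\le l$. The degree is $l$ exactly when every new edge ends under a long edge and no two end under the same short edge. In that case no $k$-crossing contains a short edge, because $k\ge 3$. If $l_i$ new edges end under the $i$-th long edge, then
$$
cr_k(M')\le\binom lk+\sum_i\binom{l_i}{k-1}\le\binom lk+\binom l{k-1}.
$$
Both inequalities are equalities if and only if the new edges pairwise cross and $l_i=l$ for some $i$. For each $i$ there are $2^l$ such types, since each end may or may not lie under a short edge. Each of them has the leading term $g_i^l/l!$.
\epf

\noindent
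{\bf Proof of part 2 of Theorem~\ref{higher}.} We show that $\{0,1,\dots,m\}$ does not suffice for any $m\ge 1$. A new edge crosses at most two edges of $M(\bar g)$, so $cr_k\le\binom lk+2\binom l{k-1}$ on level $l$. Hence the distributions on the levels $0,\dots,m$ are described by a list of $C$ multiplicities, where $C$ depends only on $k$ and $m$. Fix $s=Cm+1$ and let $t\to\infty$. If all $g_i$ are $O(t)$, each multiplicity is $O(t^m)$, and so only $O(t^{s-1})$ lists occur.

Consider the polynomial mappings $\mathbf R^s\to\mathbf R^s$ given by
$$
\Lambda_t(\bar x)=\big(t^{-l}f_l(t\bar x)\big)_{k\le l<k+s}.
$$
By Lemma~\ref{power} they converge coefficientwise to the mapping with the coordinates $\frac{2^l}{l!}\sum_ix_i^l$. Its Jacobian matrix $J$ at the point $(1,2,\dots,s)$ has the entries $2^li^{l-1}/(l-1)!$. This is a Vandermonde matrix with rescaled rows and columns, so it is invertible. Hence there is a small cube $R$ around this point such that, for all large $t$, the derivative of $J^{-1}\Lambda_t$ differs on $R$ from the identity by at most $1/2$ in norm. By the mean value inequality, $\Lambda_t$ is then injective on $R$.

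The number of integer points in $tR$ is at least a positive constant times $t^s$. So for large $t$ two of them, $\bar g\ne\bar g'$, have the same list. The matchings $M(\bar g)$ and $M(\bar g')$ have equally many children and hence equally many edges. Their distributions agree on the levels $0,\dots,m$, but $f_l(\bar g)\ne f_l(\bar g')$ for some $l$ with $k\le l<k+s$.
\epf

\section{Further consequences and concluding remarks}

If one asks for a set of levels that works in all groups at once, Klazar's hypothesis cannot be weakened. Neither of his two levels can be replaced even by all the other levels together.

\begin{prop}
A set $L$ suffices for (\ref{one}) for all $\alpha,\beta\in\Z_3$ only if it contains $0$ and $1$. The same is true for (\ref{two}).
\end{prop}
\pf
Let $\alpha=1$ and $\beta=2$, so that $\beta=2\alpha$ and $\alpha=2\beta$. By (\ref{product}), for $M\in\M(4)$ both $s_{\alpha,\beta}$ and $s_{\beta,\alpha}$ are uniformly distributed on $\T(M,l)$ for every $l\ge 1$. They are not constant on $\M(4)$, so $L$ must contain $0$.

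Let $\alpha=0$ and $\beta=1$, and map $q$ to a primitive cube root of unity $\omega$. A multiset of a given size over $\Z_3$ is determined by its image. Since $[3]_{p,q}$ goes to $0$, so does $b_{l,r}$ for $r\ge 3$. For $l\ge 2$ we have $b_{l,2}=(p+q)b_{l,1}$, as one sees by deleting the last factor $\U\D$ from the Dyck paths. So for $l\ge 2$, if $X$ goes to $x$, then $\Phi_l(X)$ goes to a multiple of $x+(1+\omega)(x^2+\bar x)/2$. This number is zero for $x=0$, $x=\omega-\omega^2$, and $x=\omega-1$. These are the images of $W_M$, $W_N$, and $W^*_{N'}$, where (writing $ab$ for $\{a,b\}$)
$$
M=\{12,34,57,68\},\quad N=\{12,35,47,68\},\quad N'=\{18,23,45,67\}.
$$
Also $ne(M)=ne(N)=cr(N')=0$. Thus $M,N$ satisfy (\ref{one}) and $M,N'$ satisfy (\ref{two}) on every level except level $1$.
\epf

The condition $i\alpha+j\beta\ne 0$ in Theorem~\ref{second} cannot be dropped, even for $A=\Z$. Let $\alpha=1$, $\beta=-1$, and
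$$
M=N=\{\{1,4\},\{2,6\},\{3,5\},\{7,8\},\{9,10\}\}.
$$
The values of $cr-ne$ on the eleven children are $0,\pm1,\pm2,\pm2,\pm3,\pm4$, so (\ref{two}) holds on level $1$. It fails on level $0$ because $cr(M)-ne(M)=1$.

We turn to set partitions. Their edges join consecutive elements of blocks, and in the tree of Poznanovi\'c and Yan \cite{py} the parent of a partition is obtained by deleting its first vertex. Their theorem assumes equality on the levels $0$ and $1$.

\begin{prop}
Let $\lambda,\pi$ be nonempty set partitions, and let $s,t\in\{cr,ne\}$ or $s,t\in\{cn,nc\}$. If $s(\T(\lambda,l))=t(\T(\pi,l))$ for one $l\ge 1$, then this holds for all $l\ge 0$.
\end{prop}
\pf
Let $\lambda$ have $k$ blocks, ordered by their minima. Let $w_i=p^{u_i}q^{v_i}$, where $u_i$ edges cover the $i$-th minimum and $v_i$ edges lie to its left. Thus $w_1=1$. We use the description of the children in \cite[Section 2]{py}. Adding a singleton preserves $F_0=p^{cr}q^{ne}$ and gives the weights $1,w_1,\dots,w_k$. Joining the new vertex to the $i$-th block multiplies $F_0$ by $w_i$ and gives the weights $1,pw_1,\dots,pw_{i-1},qw_{i+1},\dots,qw_k$.

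Let $e_r$ be the elementary symmetric polynomial and put $E_r=F_0\,e_r(w_2,\dots,w_k)$, with $E_{-1}=0$. As in \cite{py}, the sum of $E_r$ over the children is
$$
E_{r-1}+E_r+[r+1]_{p,q}(E_r+E_{r+1}).
$$
So level $l$ has the distribution $F_0\Psi_l$, where $\Psi_l=\sum_r d_{l,r}\,e_r(w_2,\dots,w_k)$. The $d_{l,r}$ do not depend on $\lambda$ and are symmetric polynomials in $p,q$ with nonnegative coefficients. For $l\ge 1$ both $d_{l,0}$ and $d_{l,1}$ have positive constant terms.

For our statistics there is a degree that is positive on every $p^iq^j\ne 1$ with $i,j\ge 0$. The lowest term of the distribution then determines $F_0$, and hence $\Psi_l$. The constant term of $\Psi_l$ increases strictly with the number of $w_i$ equal to $1$, so it determines this number. Suppose that the weights of $\lambda$ and $\pi$ agree in all degrees below $e>0$. Then the part of degree $e$ in the difference of their $\Psi_l$ is a positive integer times the difference of the sums of their weights of degree $e$. By induction the multisets of weights are equal, and so all levels agree.
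\epf

Following \cite{klaz}, we write $M\sim_{cr}N$ if $cr(\T(M,l))=cr(\T(N,l))$ for all $l$, and we define $\sim_{ne}$ in the same way. Let $G$ map a matching to its class under one of these two equivalences. The last question of \cite{klaz} asks when $G(\T(M,l))=G(\T(N,l))$ for all $l$. The answer is the same for both equivalences.

\begin{prop}
For $M,N\in\M(n)$ the following are equivalent.
\begin{enumerate}
\item $G(\T(M,l))=G(\T(N,l))$ for all $l\ge 0$.
\item $G(\T(M,l))=G(\T(N,l))$ for one $l\ge 1$.
\item $M$ and $N$ have the same shape and $cn(M)=cn(N)$.
\end{enumerate}
\end{prop}
\pf
Clearly 1 implies 2. For $K\in\M(m)$ we have $\sum_ju_j=m+2cr(K)+2ne(K)$ and $u_j+2v_j=j$. The class $G(K)$ determines either $cr(K)$ and $\sum_ju_j$, or $ne(K)$ and $\sum_jv_j$. In both cases it determines $cn(K)$. So 2 and Corollary~\ref{concrete} give $cn(M)=cn(N)$ and the equality of the multisets of the pairs $(u_j,v_j)$. As $j=u_j+2v_j$, this is 3. If 3 holds, then descendants of $M$ and $N$ given by the same data have the same shape and the same value of $cn$. By Lemma~\ref{formula} they lie in the same class, which gives 1.
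\epf

\noindent
{\bf Concluding remarks.} Theorem~\ref{main} is a complete classification for (\ref{one}), but we do not have one for (\ref{two}). When $B$ is infinite and $i\alpha+j\beta=0$ for some $i,j\in\N$, any two levels suffice for (\ref{two}) and level $1$ alone may not. We do not know whether a single level $l\ge 2$ always does. Our counterexamples for general odd torsion concern level $2$, and we have not determined for which $l\ge 3$ the set $\{0,l\}$ suffices in, say, $\Z_5$. Finally, it would be interesting to know whether one sufficiently high level suffices for $ne_k$.

\end{document}
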